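# A short proof of the lower-tail formula for triangles in the critical window

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jenssen, Perkins, Potukuchi and Simkin found the lower-tail rate function for the number of triangles in $G(n,c/\sqrt n)$ for an explicit range of parameters. We give a short, elementary proof of their theorem, valid in the larger range that they later reached by belief propagation. We differentiate the joint generating function of finitely many codegrees. By symmetry, the derivative is essentially the same function with one more vertex, and the problem reduces to a contraction on the half-line. The argument also gives an error term $O(n)$ in place of $o(n^{3/2})$.

## 1. Introduction

Let $X$ be the number of triangles in $G(n,p)$. Let $W$ be the Lambert function, the inverse of $x\mapsto xe^x$ on $[0,\infty)$.

**Theorem 1.** *Fix $c>0$ and $\eta\in[0,1)$ with*
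$$c^2\,(1-e^{3/2}\eta)<e/2. \tag{1}$$
*If $p=(1+o(1))c/\sqrt n$, then*
$$\lim_{n\to\infty}\frac{\log \mathbb P(X\le \eta\,\mathbb EX)}{n^{3/2}}
=\frac12\left[\frac{W(2\zeta c^2)^{3/2}+3W(2\zeta c^2)^{1/2}}{3\sqrt{2\zeta}}-\frac{\eta c^3\log(1-\zeta)}{3}-c\right], \tag{2}$$
*where $\zeta$ is the unique solution in $[0,1]$ of*
$$(1-\zeta)\left(\frac{W(2\zeta c^2)}{2\zeta c^2}\right)^{3/2}=\eta. \tag{3}$$

We use the conventions $0\log0=0$, $0^0=1$, and $W(x)/x=1$ at $x=0$.

The main theorem of Jenssen, Perkins, Potukuchi and Simkin [1, Theorem 1.1] is (2) under the hypothesis $c<\overline c(\eta)$. That hypothesis says
$$c^2(1-\eta/\eta^*)<1/e,\qquad\text{where } \eta^*=\left(\frac{W(2/e)}{2/e}\right)^{3/2}=e^{-\frac32W(2/e)}.$$
Since $W(2/e)<W(e)=1$, we have $\eta^*>e^{-3/2}$, so their hypothesis implies (1). Theorem 1 therefore contains their theorem in full.

**Earlier work.** For $p\ll n^{-1/2}$ the lower tail is of Poisson type (Janson [5], Janson and Warnke [6]). For $p\gg n^{-1/2}$ it is given by a mean-field variational problem (Kozma and Samotij [7]). Inside the critical window, the following approaches are known.

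- The proof in [1] conditions on the graph outside one vertex. It uses path coupling, concentration for contractive Markov chains, concentration of cycle counts, the cluster expansion, and an edge-modification argument for point probabilities.
- The same authors [2] treat general tree-like hypergraphs by proving contraction on a computational hypertree. For triangles, [2, Theorem 1.4] gives (2) in exactly the range (1).
- Kwan and Pham [4] prove a variational formula over edge-weightings for all $c$ and $\eta$. The case $\eta=0$ was obtained independently in [3], using an entropy upper bound and a random greedy lower bound. To deduce (2) from these results one must also solve the variational problem. For $\eta=0$, this is done for every $c$ in [4], with computer assistance.

See [8, 9] for further recent work on lower tails.

**What is new.** The contribution is the proof of Theorem 1, given completely in Sections 2–4. It uses only calculus and Markov's inequality. It needs no Markov chain, series expansion, computation tree, entropy estimate or variational problem, and it never controls vertex degrees or short cycles. Its only combinatorial input is a count of the triangles created by adding two or three edges to a graph. We do not recover the more general results of [2, 3, 4].

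The proof also gives a rate of convergence, whereas the theorems of [1–4] quoted above are stated with error $o(n^{3/2})$. This is shown in Section 5, which is not needed for Theorem 1.

**Theorem 2.** *Assume (1), let $p=c/\sqrt n$, and let $\varphi$ be the right side of (2). Then*
$$\log\mathbb P(X\le\eta\,\mathbb EX)=\varphi\, n^{3/2}+O_{c,\eta}(n).$$

**Sources of ideas.** As in [1, 2], we weight graphs by $(1-t)^X$ and integrate a logarithmic derivative. The fixed-point equation (4) below also appears there. Closing a recursion by passing to a family of modified models is Weitz's idea [10], and it underlies [2]. Our use of continuous weights and of a two-step contraction is in the spirit of the recursions for repulsive gases of Michelen and Perkins [11]; see also [12]. Section 4 is the usual change of measure from the Gärtner–Ellis theorem [13, §2.3], written out. No result of these papers is assumed.

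## 2. Rewriting the formula

Throughout, $N=n^{3/2}$, and $n$ is large enough that $0<p<1$.

For $t\in[0,1]$, let $b=b(t)\in(0,c]$ be the unique solution of
$$b=c\,e^{-tb^2}. \tag{4}$$
Then $b(0)=c$. By the implicit function theorem $b$ is smooth, with $(1+2tb^2)\,b'=-b^3$. Hence the function
$$\Psi(t)=\frac{b-c}{2}+\frac{tb^3}{3}\qquad\text{satisfies}\qquad \Psi(0)=0,\quad \Psi'(t)=-\frac{b(t)^3}{6}. \tag{5}$$

Squaring (4) gives $W(2tc^2)=2tb^2$. So (3) reads
$$(1-\zeta)\,b(\zeta)^3=\eta c^3, \tag{6}$$
and the right side of (2) is
$$\varphi=\Psi(\zeta)-\frac{\eta c^3}{6}\log(1-\zeta).$$
The left side of (6) decreases strictly from $c^3$ to $0$ on $[0,1]$. Thus $\zeta$ exists, is unique and is positive, and $\zeta=1$ exactly when $\eta=0$.

We use hypothesis (1) only through the inequality
$$2\zeta c^2<e. \tag{7}$$
To check it, put $t_0=e/(2c^2)$. If $t_0>1$ there is nothing to prove. Otherwise $b(t_0)=ce^{-1/2}$, so (1) says that $(1-t_0)b(t_0)^3<\eta c^3$. This gives $\zeta<t_0$.

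## 3. A recursion for codegrees

Fix $t\in[0,1]$. Let $G\sim G(n,p)$ have vertex set $[n]$. Let $G_k$ be $G$ with all edges inside $[k]$ deleted, so that $G_1=G$.

Call a function of graphs *decreasing* if adding edges never increases it. For every nonnegative decreasing $f$ and $1\le k<n$,
$$(1-p)^k\,\mathbb Ef(G_{k+1})\le \mathbb Ef(G_k)\le \mathbb Ef(G_{k+1}). \tag{8}$$
The upper bound holds because $G_{k+1}\subseteq G_k$. The lower bound holds because the two graphs coincide when $G$ has no edge from $k+1$ to $[k]$. That event has probability $(1-p)^k$ and is independent of $G_{k+1}$.

Write $X(H)$ for the number of triangles of a graph $H$. Write $d_{ij}(H)$ for the number of common neighbours of $i$ and $j$, whether or not $ij$ is an edge. For $k\ge2$ and weights $w\in[0,1]^{\binom{[k]}2}$, define
$$f_w(H)=(1-t)^{X(H)}\prod_{ij\in\binom{[k]}2}(1-w_{ij})^{d_{ij}(H)},$$
$$Z_k(w)=\mathbb Ef_w(G_k),\qquad D_k^{ij}(w)=-\frac{\partial}{\partial w_{ij}}\log Z_k(w).$$
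The function $Z_k$ is a polynomial in $w$. It is positive on the closed cube, because the empty graph has weight $1$. It is nonincreasing in each variable there, so $D^{ij}_k(w)\ge0$.

To motivate the definition, suppose the codegrees were independent Poisson variables of mean $\beta$ under the weighting $(1-t)^X$. Then every $D_k^{ij}(w)$ would equal $\beta$. We will show that they all tend to $b(t)^2$.

**Lemma 3.** *Let $2\le k<n$, $xy\in\binom{[k]}2$, $w\in[0,1]^{\binom{[k]}2}$ and $z=k+1$. There are $w'\in[0,1]^{\binom{[k+1]}2}$ and $\theta\in[(1-p)^k,(1-p)^{-k}]$ such that*
$$D_k^{xy}(w)=\theta\,(n-k)p^2\,\exp\!\big(-t\,D_{k+1}^{xz}(w')-t\,D_{k+1}^{yz}(w')\big). \tag{9}$$

*Proof.* For graphs $H$ with $d_{xy}(H)\ge1$, let $\tilde f(H)$ be the product $f_w(H)$ with the exponent of $1-w_{xy}$ lowered by one. Then $-\partial f_w(H)/\partial w_{xy}$ is a sum of one term $\tilde f(H)$ for each common neighbour of $x$ and $y$.

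In $G_k$, such a neighbour lies outside $[k]$. By symmetry, each of the $n-k$ candidates contributes the same expectation as $z$. Hence
$$-\frac{\partial Z_k}{\partial w_{xy}}(w)=(n-k)p^2\;\mathbb E\,g(G_k),\qquad\text{where } g(H)=\tilde f(H\cup\{xz,yz\}).$$
Both $g$ and $f_w$ are nonnegative and decreasing.

Extend $w$ by zeros to the pairs in $\binom{[k+1]}2$ that contain $z$. This does not change $f_w$. Let $u$ be the indicator vector of the two pairs $xz$ and $yz$.

Suppose $H$ has no edge inside $[k+1]$. Adding $xz$ and $yz$ to $H$ has the following effects.

- It creates exactly $d_{xz}(H)+d_{yz}(H)$ triangles, since $xy\notin H$.
- It raises $d_{xy}$ by one.
- It changes no other $d_{ij}$ with $i,j\in[k]$, since the only neighbours of $z$ in $[k]$ are now $x$ and $y$.

Therefore $g(G_{k+1})=f_{w+tu}(G_{k+1})$. Applying (8) to $g$ and to $f_w$ gives
$$D_k^{xy}(w)=(n-k)p^2\,\frac{\mathbb E g(G_k)}{\mathbb Ef_w(G_k)}=\theta\,(n-k)p^2\,\frac{Z_{k+1}(w+tu)}{Z_{k+1}(w)},$$
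with $\theta$ in the stated range. Now apply the mean value theorem to $s\mapsto\log Z_{k+1}(w+su)$ on $[0,t]$. ∎

**Lemma 4.** *If $2tc^2<e$, then for each fixed $k\ge2$ we have $D_k^{ij}(w)\to b(t)^2$ as $n\to\infty$, uniformly in $ij$ and $w$.*

*Proof.* Put $h(a)=c^2e^{-2ta}$. This function is nonincreasing, and by (4) its unique fixed point is $b(t)^2$. With $v=2t\,h(a)$,
$$0\le (h\circ h)'(a)=2tc^2\,ve^{-v}\le \frac{2tc^2}{e}<1. \tag{10}$$
Let
$$L=\inf_{k\ge2}\ \liminf_{n\to\infty}\ \min_{ij,\,w}D_k^{ij}(w),\qquad U=\sup_{k\ge2}\ \limsup_{n\to\infty}\ \max_{ij,\,w}D_k^{ij}(w).$$
For fixed $k$, the factor $\theta(n-k)p^2$ in (9) tends to $c^2$ uniformly. So (9) gives first $0\le L\le U\le c^2$, and then
$$h(U)\le L\le U\le h(L).$$
Since $h$ is nonincreasing, it follows that $h(h(L))\le L\le U\le h(h(U))$. By (10),
$$U-L\le \frac{2tc^2}{e}\,(U-L).$$
Hence $U=L$. This common value is a fixed point of $h$, so it equals $b(t)^2$. ∎

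**Lemma 5.** *Let $M(t)=\mathbb E(1-t)^X$. If $t\in[0,1]$ and $2tc^2<e$, then $N^{-1}\log M(t)\to\Psi(t)$.*

*Proof.* Let $T$ be the triangle on $\{1,2,3\}$. By symmetry,
$$-M'(t)=\binom n3p^3\;\mathbb E(1-t)^{X(G\cup T)-1}.$$
Use (8) with $k=1,2$ to replace $G$ by $G_3$, both here and in $M(t)$. Since
$$X(G_3\cup T)-1=X(G_3)+d_{12}(G_3)+d_{13}(G_3)+d_{23}(G_3),$$
we obtain, uniformly in $t\in[0,1]$,
$$-\frac{M'(t)}{M(t)}=(1+O(p))\binom n3p^3\,\frac{Z_3(t,t,t)}{Z_3(0,0,0)}. \tag{11}$$

The last ratio is at most $1$, so $N^{-1}(\log M)'$ is uniformly bounded on $[0,1]$. If $2tc^2<e$, then by Lemma 4 and the mean value theorem the ratio tends to $e^{-3tb^2}=(b/c)^3$. By (5), this gives
$$N^{-1}(\log M)'(t)\to-\frac{b(t)^3}{6}=\Psi'(t).$$
Integrate from $0$, using bounded convergence and $\log M(0)=\Psi(0)=0$. ∎

## 4. Proof of Theorem 1

If $\eta=0$, then $\zeta=1$ and $\mathbb P(X=0)=M(1)$. The theorem follows from (7) and Lemma 5.

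Now let $\eta>0$, so that $0<\zeta<1$. Put
$$\sigma=-\log(1-\zeta),\qquad \Lambda(s)=\Psi(1-e^{-s}),\qquad K_n(s)=\log\mathbb Ee^{-sX}.$$
By (7) and Lemma 5, $K_n(s)/N\to\Lambda(s)$ for all $s$ in some open interval $I\subset(0,\infty)$ containing $\sigma$. By (5),
$$m(s):=-\Lambda'(s)=\tfrac16\,e^{-s}\,\big[b(1-e^{-s})\big]^3,$$
which is smooth and has negative derivative. By (6), $m(\sigma)=\eta c^3/6$. Thus
$$\eta\,\mathbb EX/N\to m(\sigma)\qquad\text{and}\qquad\varphi=\Lambda(\sigma)+\sigma m(\sigma).$$

**Upper bound.** By Markov's inequality,
$$\log\mathbb P(X\le\eta\,\mathbb EX)\le K_n(\sigma)+\sigma\eta\,\mathbb EX=(\varphi+o(1))N. \tag{12}$$

**Lower bound.** Fix $s\in I$ with $s>\sigma$, and fix $0<\delta<m(\sigma)-m(s)$. Let $A$ be the event $|X-m(s)N|\le\delta N$. For large $n$, it implies $X\le\eta\,\mathbb EX$.

For every $r>0$ we have $\mathbf 1_{A^c}\le\sum_{\pm}e^{\mp r(X-m(s)N)-r\delta N}$. Therefore
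$$\frac{\mathbb E[e^{-sX}\mathbf 1_{A^c}]}{\mathbb Ee^{-sX}}\le\sum_\pm\exp\!\big(K_n(s\pm r)-K_n(s)\pm r\,m(s)N-r\delta N\big). \tag{13}$$
Since $\Lambda'(s)=-m(s)$, we can fix $r$ so small that, for both signs, $s\pm r\in I$ and
$$\Lambda(s\pm r)-\Lambda(s)\pm r\,m(s)<r\delta.$$
Then the right side of (13) tends to $0$. So for large $n$,
$$\tfrac12\,\mathbb Ee^{-sX}\le\mathbb E[e^{-sX}\mathbf 1_A]\le e^{-s(m(s)-\delta)N}\,\mathbb P(A),$$
and hence
$$\log\mathbb P(X\le\eta\,\mathbb EX)\ge K_n(s)+s\,(m(s)-\delta)N-\log2. \tag{14}$$
Divide by $N$ and let $n\to\infty$, then $\delta\downarrow0$, then $s\downarrow\sigma$. The right side tends to $\Lambda(\sigma)+\sigma m(\sigma)=\varphi$. This completes the proof of Theorem 1. ∎

## 5. Supplement: proof of Theorem 2

We repeat the argument with $p=c/\sqrt n$, keeping track of the errors. If $\zeta=1$, put $\tau=1$. Otherwise fix $\tau\in(\zeta,1)$ with $2\tau c^2<e$. Let $\gamma=2\tau c^2/e<1$. All estimates below are uniform in $t\in[0,\tau]$.

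For given $n$, let $L_k$ and $U_k$ be the minimum and maximum of $D_k^{ij}(w)$ over $ij$ and $w$. Let $\varepsilon_k$ be the maximum of $|D_k^{ij}(w)-b(t)^2|$.

For $2\le k\le\sqrt n$, the factor $\theta(n-k)p^2$ in (9) is $c^2+O(k/\sqrt n)$. So in this range $\varepsilon_k=O(1)$, and
$$h(U_{k+1})-O(k/\sqrt n)\le L_k\le U_k\le h(L_{k+1})+O(k/\sqrt n).$$
The function $h$ is nonincreasing and has Lipschitz constant at most $e$ on $[0,\infty)$. Applying the last display twice and using (10), we get
$$\varepsilon_k\le\gamma\,\varepsilon_{k+2}+O(k/\sqrt n)\qquad(2\le k\le\sqrt n-2).$$
Iterating $J=\lfloor\sqrt n/3\rfloor$ times gives
$$\varepsilon_3\le O(\gamma^J)+O(n^{-1/2})\sum_{j\ge0}(3+2j)\gamma^j=O(n^{-1/2}).$$

By (11) and integration,
$$(\log M)'(t)=N\Psi'(t)+O(n),\qquad \log M(t)=N\Psi(t)+O(n).$$
This proves Theorem 2 when $\eta=0$.

When $\eta>0$, the same estimates show that, uniformly on a fixed neighbourhood of $\sigma$,
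$$K_n'(s)=-Nm(s)+O(n),\qquad K_n(s)=N\Lambda(s)+O(n). \tag{15}$$
Also $\eta\,\mathbb EX=m(\sigma)N+O(\sqrt n)$. So the upper bound in (12) is $\varphi N+O(n)$.

For the lower bound, take $r=1/n$ and $\delta=C/\sqrt n$, where $C$ is a large constant. Define $s$ by $m(s)=m(\sigma)-2\delta$. Since $m'(\sigma)<0$, this is possible for large $n$, and $s=\sigma+O(\delta)$. The event $A$ again implies $X\le\eta\,\mathbb EX$ for large $n$.

By (15), each exponent in (13) is at most
$$O(rn+r^2N)-r\delta N=O(1)-C,$$
where the implied constant does not depend on $C$ once $n$ is large. Choose $C$ so that the right side of (13) is at most $1/2$. Then (14) holds, and by (15) its right side is $\varphi N+O(n)$. ∎
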